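\documentclass[twoside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\Smash}{\wedge}
\newcommand{\ra}{\rightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\textup{F}}
\newcommand{\Cn}{\mathcal{C}_{n}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dfn}[1]{\textbf{\mathversion{bold}#1}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Chromatic phantom maps and double duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 55P42}
\keywords{Phantom map, $n$-phantom map, $n$-finite type,
Brown-Comenetz duality}

\begin{abstract}
Christensen and Hovey proved that for a spectrum $Y$ of $n$-finite type,
the double dual map $Y \ra W_{n-1}^{2}Y$ is $F(n)$-localization and its
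fibre is a universal $n$-phantom map. We give a short direct proof, which
consists of dualizing a filtered colimit and comparing the orders of two
finite groups. The same argument recovers their description of the phantom
maps into a spectrum of finite type.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{se:intro}

Spectra are localized at a prime $p$ until the last section. Let $\Cn$ be
the category of finite spectra of type at least $n$, where $n \geq 0$.
Following Christensen and Hovey~\cite{ch}, we call $f \colon X \ra Y$
\dfn{$n$-phantom} if $fv = 0$ for all $v \colon V \ra X$ with $V \in \Cn$.
We say that $Y$ has \dfn{$n$-finite type} if $\pi_{k}(V \Smash Y)$ is
finite for each $k$ and each $V \in \Cn$.

Theorem~3.13 of~\cite{ch} connects these notions with the duality functor
$W_{n-1}$ of Mahowald and Rezk. For $Y$ of $n$-finite type, it identifies
$W_{n-1}^{2}Y$ with the localization of $Y$ at a type $n$ spectrum $F(n)$,
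and it determines the $n$-phantom maps into $Y$. It extends the duality
for connective $p$-complete spectra in~\cite[Corollary~8.3]{mr}.

In Section~\ref{se:n-ph} we prove this theorem in two steps. First, a
spectrum $W_{n-1}Z$ receives no nonzero $n$-phantom maps, because taking
characters turns colimits into limits. Second, for $V \in \Cn$ the map
$[V,Y] \ra [V,W_{n-1}^{2}Y]$ is an injection between finite groups of the
same order. All three assertions of the theorem can be read off from
these two facts. In Section~\ref{se:div} we apply the same two steps to
integral spectra and obtain \cite[Theorem~2.2]{ch}.

The proof in~\cite{ch} passes through ordinary phantom maps and the
ordinary Brown-Comenetz dual $IY$. It compares the two kinds of phantom
map (Propositions~3.2 and~3.5), using the orthogonality of $L_{n-1}^{f}$
and $L_{F(n)}$. It identifies $W_{n-1}Y$ with $L_{F(n)}IY$ (Lemma~3.7) and
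$W_{n-1}^{2}Y$ with $L_{F(n)}I^{2}Y$, and deduces Corollary~3.8 and
Proposition~3.10. It then smashes with $F(n)$ to reduce to classical
duality for spectra with finite homotopy groups. A reduction of this last
kind also appears in the related results \cite[Theorem~10.2]{hs}
and~\cite[Proposition~3.3]{bhv}.

We need none of these comparisons, no theory of ordinary phantom maps, and
no prior construction of $L_{F(n)}$. Counting also removes the need to
match the double dual map with a classical one. Apart from formal
properties of spectra, our only input is the thick subcategory theorem,
which serves to recognize $F(n)$-acyclic spectra. The individual
techniques are old, and we indicate their sources as they arise; the
simplification comes from applying them directly to $W_{n-1}$.

\section{Chromatic phantom maps}\label{se:n-ph}

Write $D$ for Spanier-Whitehead duality, so that
$[V,Z] = \pi_{0}(DV \Smash Z)$ for finite $V$. The category $\Cn$ is
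thick, and it is closed under $D$ because $K(m)_{*}DV$ is dual to
$K(m)_{*}V$. By the theorem of Hopkins and Smith~\cite{hosm}, any finite
spectrum $F(n)$ of type $n$ generates $\Cn$ as a thick subcategory. Hence
\begin{equation}\label{eq:acyclic}
F(n) \Smash Z = 0 \quad\Longleftrightarrow\quad
[V,Z] = 0 \text{ for all } V \in \Cn .
\end{equation}
Indeed, the left side forces $DV \Smash Z = 0$ for all $V \in \Cn$, and
for the converse one takes $V = \Sigma^{k}DF(n)$. Such a spectrum $Z$ is
\dfn{$F(n)$-acyclic}. A spectrum is \dfn{$F(n)$-local} if all maps to it
from acyclic spectra vanish. An \dfn{$F(n)$-localization}
$Y \ra L_{F(n)}Y$ is a map with local target and acyclic fibre; the fibre
is denoted $C_{F(n)}Y$.

\subsection{Finite localization}

Let $CX = C_{n-1}^{f}X$ be the fibre of the finite localization
$X \ra L_{n-1}^{f}X$. The map $CX \ra X$ is characterized by two
conditions:
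\begin{enumerate}[\upshape (a)]
\item $CX$ lies in the localizing subcategory generated by $\Cn$;
\item $[U,CX] \ra [U,X]$ is bijective for each $U \in \Cn$.
\end{enumerate}
In particular, $CV = V$ for $V \in \Cn$.

The following description is standard; see~\cite{mi}
and~\cite[Remark~2.3.18 and Section~3.3]{hps}. We include the proof. The
diagram and its colimit are formed in the $\infty$-category of spectra.

\begin{lemma}\label{le:colim}
The maps $v \colon V \ra X$ with $V \in \Cn$ form a filtered diagram with
colimit $CX$. Moreover, $CX \cong CS^{0} \Smash X$ naturally in $X$.
\end{lemma}

\begin{proof}
The indexing category is essentially small and has finite colimits, so it
is filtered. The colimit $T$ satisfies~(a). For $U \in \Cn$, consider
\[
[U,T] = \varinjlim_{v}\, [U,V] \longrightarrow [U,X].
\]
This is surjective, since each map $U \ra X$ is an object of the diagram.
If $u \colon U \ra V$ has $vu = 0$, then $v$ extends over the cofibre of
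$u$, which is in $\Cn$, and so $u$ vanishes in the colimit. Thus $T$
satisfies~(b).

The spectra $X$ for which $CS^{0} \Smash X \ra X$ satisfies (a) and~(b)
form a localizing subcategory containing $S^{0}$, and so include all
spectra.
\end{proof}

\subsection{Brown-Comenetz duality}

For an abelian group $A$, put $A^{*} = \Hom(A,\Q/\Z)$. Characters separate
the elements of $A$, and $|A^{*}| = |A|$ when $A$ is finite. The
Brown-Comenetz dual~\cite{bc} of $Z$ is defined by
$[X,IZ] = \pi_{0}(Z \Smash X)^{*}$. The functor $W = W_{n-1}$ is given by
\[
WZ = \FF(Z,WS^{0}), \qquad WS^{0} = ICS^{0},
\]
where $\FF$ is the function spectrum. The natural map
$\eta \colon Y \ra W^{2}Y$ is the adjoint of the evaluation map
$Y \Smash WY \ra WS^{0}$.

Since $CS^{0} \Smash X \cong CX$, the definition gives an isomorphism
\begin{equation}\label{eq:W}
[X,WZ] \cong \pi_{0}(CX \Smash Z)^{*},
\end{equation}
natural in $X$ and $Z$. Taking $X = DV$ with $V \in \Cn$, we get
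\begin{equation}\label{eq:dual}
[DV,WZ] \cong [V,Z]^{*},
\end{equation}
naturally in $Z$.

The next result is \cite[Corollary~3.8]{ch}. We prove it by the argument
which Margolis~\cite{ma} used for ordinary phantom maps into $IZ$ (see
also~\cite[Lemma~3.2]{bhv}), with $\Cn$ in place of all finite spectra.

\begin{prop}\label{pr:none}
Every $n$-phantom map $X \ra WZ$ is zero.
\end{prop}

\begin{proof}
The functor $\pi_{0}(- \Smash Z)$ preserves filtered colimits. So
Lemma~\ref{le:colim} and~\eqref{eq:W} give
\[
[X,WZ] \;\cong\; \pi_{0}(CX \Smash Z)^{*}
\;\cong\; \varprojlim_{v}\, \pi_{0}(V \Smash Z)^{*}
\;\cong\; \varprojlim_{v}\, [V,WZ].
\]
The structure map $V \ra CX$ of the colimit is $Cv$, since both lift $v$
and lifts are unique by~(b). By the naturality of~\eqref{eq:W}, the
displayed isomorphism therefore sends $f$ to the family $(fv)_{v}$. This
family is zero when $f$ is $n$-phantom.
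\end{proof}

Now we count. Characters are used to detect maps out of $V$ in a similar
way in the proof of~\cite[Proposition~3.9]{ch}.

\begin{prop}\label{pr:count}
If $V \in \Cn$ and $[V,Y]$ is finite, then
$\eta_{*} \colon [V,Y] \ra [V,W^{2}Y]$ is bijective.
\end{prop}

\begin{proof}
Applying~\eqref{eq:dual} twice gives
$[V,W^{2}Y] \cong [DV,WY]^{*} \cong [V,Y]^{**}$. The source and target of
$\eta_{*}$ are thus finite of the same order, and it is enough to prove
injectivity.

Let $g \colon V \ra Y$ satisfy $\eta g = 0$. The maps $\eta g$ and
$Wg \colon WY \ra WV$ are the two adjoints of the composite
\[
V \Smash WY \xrightarrow{\;g \Smash 1\;} Y \Smash WY
\longrightarrow WS^{0},
\]
so $Wg = 0$. By~\eqref{eq:dual}, the map that $Wg$ induces on $[DV,-]$ is
the character dual of $g_{*} \colon [V,V] \ra [V,Y]$. Hence every
character of $[V,Y]$ vanishes on $g_{*}(1) = g$, and $g = 0$.
\end{proof}

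\subsection{Universal $n$-phantom maps}

An $n$-phantom map to $Y$ is \dfn{universal} if all $n$-phantom maps to
$Y$ factor through it. We can now prove \cite[Theorem~3.13]{ch}.

\begin{thm}[Christensen--Hovey]\label{th:main}
Let $Y$ be a spectrum of $n$-finite type. Then\textup{:}
\begin{enumerate}[\upshape (i)]
\item $\eta \colon Y \ra W_{n-1}^{2}Y$ is an $F(n)$-localization.
\item Every $n$-phantom map with target $L_{F(n)}Y$ is zero.
\item $C_{F(n)}Y \ra Y$ is a universal $n$-phantom map.
\end{enumerate}
\end{thm}

\begin{proof}
Let $K$ be the fibre of $\eta$. For each $V \in \Cn$ the group
$[V,Y] = \pi_{0}(DV \Smash Y)$ is finite. Proposition~\ref{pr:count},
applied to $V$ and $\Sigma V$, shows that $[V,K] = 0$. So $K$ is
$F(n)$-acyclic by~\eqref{eq:acyclic}.

Also by~\eqref{eq:acyclic}, every map out of an $F(n)$-acyclic spectrum is
$n$-phantom. Proposition~\ref{pr:none}, with $Z = WY$, therefore shows
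that $W^{2}Y$ is $F(n)$-local, and gives both (i) and~(ii). The map
$K \ra Y$ is $n$-phantom because $K$ is acyclic. Finally, if
$f \colon X \ra Y$ is $n$-phantom, then so is $\eta f$. Thus $\eta f = 0$,
and $f$ lifts to $K = C_{F(n)}Y$.
\end{proof}

The proof also computes all maps into the localization. For $Y$ of
$n$-finite type, Proposition~\ref{pr:count} and the limit formula in the
proof of Proposition~\ref{pr:none} give
\[
[X,L_{F(n)}Y] \;\cong\; \varprojlim_{V \ra X,\; V \in \Cn} [V,Y],
\]
an inverse limit of finite groups.

\section{Divisibility}\label{se:div}

We now stop localizing at $p$. A map is \dfn{phantom} if it vanishes on
every finite spectrum mapping to its source. A spectrum has \dfn{finite
type} if its homotopy groups are finitely generated, and a map is
\dfn{divisible} if it is a multiple of every nonzero integer.

The proofs of Lemma~\ref{le:colim} and Propositions~\ref{pr:none}
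and~\ref{pr:count} used only that $\Cn$ is a thick subcategory of finite
spectra closed under $D$. They therefore apply word for word to the
category $\cT$ of finite spectra whose identity map has finite order, with
$C$ and $W$ defined from $\cT$. This yields \cite[Theorem~2.2]{ch}. We
follow the outline of the original proof, but the counting argument
supplies the rational fibre, which is there quoted
from~\cite[Lemma~A3.13]{ma}.

\begin{thm}[Christensen--Hovey]\label{th:div}
If $Y$ has finite type, then the phantom maps $X \ra Y$ are exactly the
divisible maps, and they form a divisible group. In particular, $[X,Y]$
consists of phantom maps exactly when it is divisible.
\end{thm}

\begin{proof}
For finite $V$ the group $[V,Y]$ is finitely generated, and so has no
nonzero divisible element. Hence divisible maps to $Y$ are phantom.

For $V \in \cT$ the group $[V,Y]$ is also torsion, and hence finite. By
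Proposition~\ref{pr:count}, the fibre $j \colon K \ra Y$ of $\eta$
satisfies $[V,K] = 0$ for all $V \in \cT$. Taking $V$ to be the shifts of
the mod $m$ Moore spectrum, we see that each nonzero integer $m$ acts
invertibly on $K$. So every map which factors through $j$ is divisible,
and therefore phantom.

Now let $f \colon X \ra Y$ be phantom. Proposition~\ref{pr:none} gives
$\eta f = 0$, so $f = jh$ for some $h \colon X \ra K$. Then
$f = m \cdot (j m^{-1} h)$ for each $m \neq 0$, and $j m^{-1} h$ is
phantom.
\end{proof}

\end{document}
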